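\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb}

\begin{document}

\title{Diffraction and the Limits of Distance Measurement}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

In general relativity a distance acquires meaning through a procedure for
measuring it. Wigner and Salecker asked what quantum mechanics has to say about
the simplest such procedure, in which a clock times the echo of a light signal
from a mirror~\cite{wigner}. By adding gravity to the discussion,
K\'arolyh\'azy~\cite{karol} and later Ng and van Dam~\cite{ngvd} arrived at the
cube-root law
\begin{equation}
\delta l \gtrsim l^{1/3}\, l_P^{2/3}
\label{old}
\end{equation}
for the accuracy $\delta l$ of a measurement of a distance $l$, where $l_P$ is
the Planck length. This law is the central result of Ng's lectures on quantum
foam~\cite{ng}. It is derived there from three statements: the wave packet of
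the clock spreads, the clock is no larger than $\delta l$, and the clock is not
a black hole. The exponent $1/3$ is still the one obtained for a compact clock
in the most recent treatments~\cite{steinbring,berger}.

The derivation takes it for granted that there is an echo. Picture a lighthouse
keeper who hopes to see his own beam reflected from a coin on a distant ship.
Almost all the light misses the coin, and almost all the reflected light misses
the keeper. He can compensate with a brighter lamp. A clock of size $\delta l$
cannot do so indefinitely, because the energy it can store is limited by
gravitational collapse. We will show that this obstacle is more severe than the
spreading of the wave packet. Two questions arise. How small can the apparatus
be before the echo is lost? And can squeezed light, entanglement or feedback
recover it?

Like Ref.~\cite{ng}, we keep the energies of individual quanta below the Planck
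energy. If the clock and the mirror are both no larger than $\delta l$, we find
\begin{equation}
\delta l \ \ge\ \tfrac16\, l^{4/9}\, l_P^{5/9}.
\label{newI}
\end{equation}
If the mirror is an unlimited plane, or is replaced by an arbitrary active
device no larger than $\delta l$, we find
\begin{equation}
\delta l \ \ge\ \tfrac16\, l^{2/5}\, l_P^{3/5}.
\label{newII}
\end{equation}
Both bounds exceed Eq.~(\ref{old}) by a power of $l/l_P$. They hold for
arbitrary quantum states of light and arbitrary adaptive measurements, with
wavelengths ranging from $l_P$ to far above $\delta l$. Both exponents are
optimal. The cube-root law reappears as a limiting case when the restrictions
on wavelength are relaxed.

The scope of these claims should be understood from the start. They are proved
within a model, stated in subsection~2.2, in which light propagates in flat
space and gravity enters through the condition of no collapse. They concern
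compact apparatus, as does the original derivation of Eq.~(\ref{old}). We do
not interpret them as fluctuations of the metric.

\vspace{0.3cm}

The paper is organized as follows.
\begin{itemize}
\item {\it Section 2: The gedanken experiment in three dimensions.}\\
After a first estimate (subsection 2.1), we state the rules of the experiment
(2.2) and bound the exchange of light between its two ends (2.3 and 2.4).

\item {\it Section 3: Limits to distance measurements.}\\
We bound what any strategy can learn (3.1), derive the new limits (3.2), and
show that their exponents are attained (3.3). Other dimensions are considered
in subsection 3.4.

\item {\it Section 4: Quantum foam and phenomenology.}\\
We compare the results with other proposed limits (4.1) and discuss their
bearing on holography and on observations (4.2).

\item {\it Section 5: Summary and conclusions.}
\end{itemize}

Background and commentary are placed in square brackets. Order-of-magnitude
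estimates are identified as such, and the proofs do not use them. We set
$\hbar=c=1$, so that $G=l_P^2$. By the wavelength of light of frequency $\omega$
we mean $\lambda=1/\omega$. The norm of a matrix is its operator norm.

\section{The Gedanken Experiment in Three Dimensions}

\subsection{A First Estimate}

Light of wavelength $\lambda$ leaving a body of radius $R\gg\lambda$ spreads
through an angle of at least $\lambda/R$. A second body of the same size at
distance $l$ intercepts a fraction $\eta\sim(R^2/\lambda l)^2$ of it. This is
the transmission formula of Friis~\cite{friis}. The first body has energy at
most $R/2G$, so it can emit $N\sim R\lambda/l_P^2$ photons. One photon arrives
if $N\eta\gtrsim1$, and one photon returns if $N\eta^2\gtrsim1$. These two
conditions read
\begin{equation}
R^5\gtrsim l^2\,l_P^2\,\lambda,
\qquad\qquad
R^9\gtrsim l^4\,l_P^2\,\lambda^3 .
\label{estimate}
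\end{equation}
With $R\le\delta l$ and $\lambda\ge l_P$ they give the exponents $2/5$ and
$4/9$.

This estimate is not a proof. In quantum mechanics small amplitudes can
sometimes be accumulated coherently over many attempts, and an interferometer
can resolve a small fraction of a wavelength. We now set the problem up in a way
that allows for both.

\subsection{The Rules of the Experiment}

A {\it station} is any device, including its clock, light source and detector,
that stays inside a ball of radius $R$. There is a station centered at A. The
point B lies at distance $l$ from A, in a known direction $\hat e$. At B we
place one of the following.
\begin{itemize}
\item[(I)] A mirror of any shape and material that fits in a ball of radius $R$.
By a mirror we mean a static, linear, passive scatterer.
\item[(II)] An infinite, perfectly reflecting plane perpendicular to $\hat e$.
\item[(III)] A second station.
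\end{itemize}
In case (II) only the clock is restricted in size, as in Ref.~\cite{ng}. Case
(I) asks that B be marked as sharply as A. Case (III) includes amplifiers,
transponders and nonlinear mirrors. The rules are these.

\begin{enumerate}
\item {\it Size and mass.} We have $R\le\delta l$, and each station has mass at
most $R/2G$. The mean energy that the stations emit is finite. It exceeds the
mean energy that they receive by at most their total initial mass $W$.

\item {\it Light.} The two ends interact only through freely propagating light,
with wavelengths $\lambda_1\le\lambda\le\lambda_2\le l/30$. Light that misses
the apparatus is lost, and the modes arriving from infinity are in the vacuum
state.

\item {\it Aperture.} At frequency $\omega$, a body inside a ball of radius $R$
couples only to electric and magnetic multipoles of order $1\le j\le J(\omega)$,
where $J(\omega)\le\max(1,\omega R)$.

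\item {\it Strategy.} The experiment consists of any finite number of rounds of
emission and reception. Before each round the stations may apply any joint
quantum operation to their memories and to the light already received, and so
prepare any state of the outgoing light. After the last round they make any
joint measurement. The initial state and the operations do not depend on the
unknown distance.
\end{enumerate}

We say that the experiment has {\it accuracy} $\delta l$ if its result lies
within $\delta l$ of the true distance with probability at least $3/4$, both
when the true distance is $l$ and when it is
\begin{equation}
l'=l+3\,\delta l .
\end{equation}
This is a weak demand. By Chebyshev's inequality it is met whenever the
root-mean-square error at these two distances is at most $\delta l/2$.

\paragraph{Side Remarks}
[Rule 3 says that the impact parameter $j/\omega$ of a photon does not exceed
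$R$, except that dipole radiation is always allowed. It is the standard
idealization of antenna theory~\cite{chu}. The coupling to higher multipoles is
controlled by spherical Bessel functions, which are bounded by
$(\omega R)^j/(2j+1)!!$ and fall faster than exponentially for
$j\gg\omega R$. Multiplying the cutoff by a fixed factor changes only the
numerical constants below. The bending of light by a station is a correction
of this kind in geometrical optics: a ray that escapes from radius $R>2GM$ in a
Schwarzschild field has impact parameter less than $2.6\,R$.]

\paragraph{Side Remarks}
[We will not use the spreading of the clock's wave packet. For a free clock the
echo time depends on the positions at emission and reception through
$x(0)+x(2l)=2x(l)$, which is a single observable and can be sharp. A limit then
has to come from recoil, and limits of that kind can be circumvented by suitable
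states and measurements~\cite{ozawa}. Thus the usual argument does not establish
even Eq.~(\ref{old}) for all the strategies allowed by rule 4.]

\subsection{Propagation between Two Small Bodies}

The Friis formula is asymptotic. We need a version with a controlled error that
is uniform in $J$.

\paragraph{Preparatory Remarks}
[{\it Multipole Waves.} Fix $\omega$. Let $\mathcal V$ be the space of tangent
vector fields on the unit sphere spanned by the electric and magnetic vector
harmonics with $1\le j\le J$, with the $L^2$ inner product. Its dimension is
$2D$, where
\begin{equation}
D=J(J+2)\le 3J^2 .
\end{equation}
A pattern $u\in\mathcal V$ labels the regular wave
$(\omega/4\pi)\int e^{i\omega\hat k\cdot\mathbf x}\,u(\hat k)\,d\hat k$. The
outgoing part of this wave has far field $u(\hat x)\,e^{i\omega r}/2ir$. The
incoming and outgoing parts carry equal flux, proportional to $\|u\|^2$.

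An outgoing wave with pattern $u$ about A is regular near B. Let $tu$ be the
projection onto $\mathcal V$ of its pattern about B. The addition theorem for
spherical waves~\cite{rokhlin}, applied to each Cartesian component, states that
\begin{equation}
\langle v,tu\rangle=2\pi\sum_{n=0}^{2J} i^n\,h_n(\omega l)\,F_n(\hat e),
\qquad F\equiv\bar v\cdot u .
\label{addition}
\end{equation}
Here $F_n$ is the part of $F$ made of spherical harmonics of degree $n$. The
sum stops at $2J$ by the addition of angular momenta. The outgoing spherical
Hankel function is the finite sum
\begin{equation}
i^n h_n(z)=\frac{e^{iz}}{iz}\sum_{q\ge0}\frac1{q!}
\left(\frac{i}{2z}\right)^{q}\ \prod_{r=0}^{q-1}\big(n(n+1)-r(r+1)\big),
\label{hankel}
\end{equation}
in which the product vanishes for $q>n$.]

\vspace{0.3cm}

We first bound $F$. Let $\{Y_a\}$ be an orthonormal basis of $\mathcal V$. The
$2\times2$ matrix $\sum_aY_a(\hat k)Y_a(\hat k)^\dagger$ is invariant under the
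rotations and reflections that fix $\hat k$, so it is a multiple of the
identity. Its trace is independent of $\hat k$ and integrates to $2D$. The
multiple is therefore $D/4\pi$. It follows that, for unit vectors $u$ and $v$,
\begin{equation}
\sup|F|\le\frac{D}{4\pi},
\qquad
F(\hat e)=\frac{D}{4\pi}\,\langle v,P_{\hat e}\,u\rangle ,
\label{gain}
\end{equation}
where $P_{\hat e}$ is an orthogonal projector of rank two. Its range consists of
the patterns most strongly beamed along $\hat e$.

Next we insert Eq.~(\ref{hankel}) into Eq.~(\ref{addition}) and recognize
$n(n+1)$ as the eigenvalue of $-\nabla^2$ on the sphere:
\begin{equation}
\langle v,tu\rangle=\frac{2\pi e^{i\omega l}}{i\omega l}
\sum_{q=0}^{2J}\frac1{q!}\left(\frac{i}{2\omega l}\right)^{q}
\left(\prod_{r=0}^{q-1}\big(-\nabla^2-r(r+1)\big)F\right)(\hat e).
\label{series}
\end{equation}
On any great circle, a function of degree at most $2J$ is a trigonometric
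polynomial of degree at most $2J$. By Bernstein's inequality its second
derivative there is at most $4J^2$ times its supremum. The Laplacian at a point
is the sum of the second derivatives along two orthogonal great circles.
Moreover $r(r+1)\le4J^2$. Each factor in the product therefore increases the
supremum by at most a factor $12J^2$, and does not increase the degree.

Let us introduce the Fresnel number
\begin{equation}
f\equiv\frac{\max(\delta l,\lambda)^2}{\lambda\, l}.
\label{fresnel}
\end{equation}
Rules 1 and 3 give $1/\omega l\le J^2/\omega l\le f$. The $q$th term of
Eq.~(\ref{series}) is then at most $(D/2\omega l)(6f)^q/q!$ in magnitude, and
$D/2\omega l\le 3f/2$. Separating the term $q=0$, we obtain
\begin{equation}
t=\frac{D\,e^{i\omega l}}{2i\omega l}\,\big(P_{\hat e}+\mathcal E\big),
\qquad \|\mathcal E\|\le e^{6f}-1 .
\label{friis}
\end{equation}
Differentiation with respect to $l$ multiplies the $q$th term by
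$i\omega-(q+1)/l$, whose magnitude is at most $\omega(1+(q+1)f)$. Summing over
$q$ gives $\|t\|\le\frac32fe^{6f}$ and
$\|\partial_lt\|\le\frac32\,\omega f e^{6f}(1+f+6f^2)$. In particular,
\begin{equation}
\|t\|\le2f,\qquad\|\partial_l t\|\le2\omega f
\qquad\text{for } f\le\tfrac1{30}.
\label{tbound}
\end{equation}
Since $f$ decreases with distance, the same bounds hold at every separation
greater than $l$. They also hold for the matrix $\tilde t$ that describes
propagation in the direction $-\hat e$.

\subsection{The Complete Link}

Let $a$ and $b$ collect the incoming and outgoing multipole amplitudes of the
station or stations. A transparent body has $b=a$, so the wave that a station
adds to the field has amplitude $b-a$. Hence
\begin{equation}
a=a^0+K\,(b-a),
\label{network}
\end{equation}
where $a^0$ is the contribution of the vacuum inputs. In the three cases,
\begin{equation}
K_{\rm I}=\tilde t\,(S-1)\,t,\qquad
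K_{\rm II}=\tilde t(2l)\,\Pi,\qquad
K_{\rm III}=\begin{pmatrix}0&\tilde t\\ t&0\end{pmatrix}.
\label{K}
\end{equation}
Here $S(\omega)$ is the scattering matrix of the small mirror, with $\|S\|\le1$.
The second formula follows from the method of images: $\Pi$ is the unitary map
that takes a pattern to that of its mirror image, which lies at distance $2l$.

Solving Eq.~(\ref{network}), we find that $a$ equals $Tb$ plus vacuum
contributions, with
\begin{equation}
T=1-(1+K)^{-1}.
\label{T}
\end{equation}
One round of the experiment is thus the pure-loss channel with transfer matrix
$T(\omega)$, which is the usual quantum description of free
propagation~\cite{yuen}. Explicitly, each emitted photon undergoes an isometry
\begin{equation}
V=\begin{pmatrix}T\\X\end{pmatrix},\qquad X^\dagger X=1-T^\dagger T,
\label{V}
\end{equation}
whose upper component is received and whose lower component is lost. The state
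of the stations and the received light does not depend on which $X$ is chosen.

Suppose that $f\le1/30$ throughout the band, and let a prime denote a quantity
evaluated at $l'$. By Eq.~(\ref{tbound}), $\|K\|\le8f^2$ and
$\|\partial_lK\|\le16\omega f^2$ in case (I). In the other two cases
$\|K\|\le2f$ and $\|\partial_lK\|\le2\omega f$; in case (II) the factor 2 from
the chain rule is cancelled by the halving of $f$. We may bound $K-K'$ either by
the triangle inequality or by integrating the derivative from $l$ to $l'$. This
gives
\begin{equation}
\|K-K'\|\le
\begin{cases}
16f^2\,\min(1,\,3\omega\,\delta l) & \text{in case (I)},\\[2pt]
2f\,\min(2,\,3\omega\,\delta l) & \text{in cases (II) and (III)}.
\end{cases}
\label{deltaK}
\end{equation}
In every case $\|K\|$ and $\|K'\|$ are at most $1/15$. Since
$T-T'=(1+K')^{-1}(K-K')(1+K)^{-1}$, we conclude that
\begin{equation}
\|T\|,\ \|T'\|\le\frac1{14},\qquad
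\|T-T'\|\le\left(\frac{15}{14}\right)^2\|K-K'\| .
\label{deltaT}
\end{equation}

\section{Limits to Distance Measurements}

\subsection{What Any Strategy Can Learn}

We now show that the small difference $T-T'$ cannot be accumulated coherently.
The method is to exploit the freedom in describing the lost light, an idea taken
from the theory of noisy quantum metrology~\cite{escher}. Related bounds for
bosonic channels with limited energy can be found in Ref.~\cite{nair}. We need a
version for matrices and for a finite difference between the two channels, and
we derive it in full.

At each frequency let $d=\|T-T'\|^2$. By Eq.~(\ref{deltaT}) we have $d\le1$ and
$\|T\|,\|T'\|\le1/2$. Consider the Hermitian block matrix
\begin{equation}
Q=\begin{pmatrix}
1-T^\dagger T&(1-d)-T^\dagger T'\\
(1-d)-T'^\dagger T&1-T'^\dagger T'
\end{pmatrix}.
\end{equation}
Its quadratic form on a pair of vectors $(u,v)$, written in terms of $x=u+v$ and
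$y=u-v$, is
\begin{equation}
\left(1-\frac d2\right)\|x\|^2+\frac d2\,\|y\|^2
-\left\|\frac{T+T'}2\,x+\frac{T-T'}2\,y\right\|^2 .
\end{equation}
The last squared norm is at most twice the sum of the squared norms of its two
terms, and hence at most $\frac12\|x\|^2+\frac d2\|y\|^2$. Since $d\le1$, it
follows that $Q\ge0$.

Let $X$ and $X'$ be the two block columns of $Q^{1/2}$. The diagonal blocks of
$Q$ show that they are admissible choices in Eq.~(\ref{V}) for $T$ and $T'$
respectively. The off-diagonal block shows that
\begin{equation}
V'^\dagger V=T'^\dagger T+X'^\dagger X=1-d(\omega).
\label{overlap}
\end{equation}
The overlap differs from unity only at second order in $T-T'$.

Now follow the whole experiment at the two distances. By keeping all ancillas,
measurement records and lost light, we may describe it by pure states $\psi$ and
$\psi'$, which are initially equal. The operations of the stations are then
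isometries that do not depend on the distance, so they preserve
$\langle\psi',\psi\rangle$. By Eq.~(\ref{overlap}), one round of propagation
changes this inner product to $\langle\psi',(1-Z)\psi\rangle$. The operator $Z$
acts on a state of emitted photons with frequencies $\omega_1,\dots,\omega_m$ as
multiplication by
\begin{equation}
Z=1-\prod_{i=1}^m\big(1-d(\omega_i)\big),
\qquad\text{so that}\qquad
0\le Z\le\sum_{i=1}^m d(\omega_i)\le H\,\sup_\lambda(\lambda d).
\end{equation}
Here $H=\sum_i\omega_i$ is the energy emitted in that round, and the supremum is
over the band. The Cauchy--Schwarz inequality gives
\begin{equation}
|\langle\psi',Z\psi\rangle|
\le\tfrac12\big(\langle\psi,H\psi\rangle+\langle\psi',H\psi'\rangle\big)\,
\sup_\lambda(\lambda d).
\end{equation}
We add these changes over all rounds. If $E$ and $E'$ are the total mean
energies emitted at the two distances, the final states obey
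\begin{equation}
1-|\langle\psi',\psi\rangle|\le\tfrac12(E+E')\,\sup_\lambda(\lambda d).
\label{fidelity}
\end{equation}
The number of rounds has dropped out.

By Eq.~(\ref{deltaT}), the mean energy received is at most $1/196$ of that
emitted. Rule 1 then gives $E,E'\le\frac{196}{195}W$.

Finally, suppose that the accuracy is $\delta l$. A result within $\delta l$ of
$l$ must have probability at least $3/4$ in the state $\psi$ and at most $1/4$
in the state $\psi'$. The probabilities of an event in two pure states differ by
at most $(1-|\langle\psi',\psi\rangle|^2)^{1/2}$, so
$|\langle\psi',\psi\rangle|\le\sqrt3/2$. We combine this with
Eqs.~(\ref{fidelity}) and (\ref{deltaT}), and note that
$(1-\frac{\sqrt3}2)\,\frac{195}{196}\,(\frac{14}{15})^4>\frac1{10}$. The outcome
is that, if $f\le1/30$ throughout the band, every strategy of accuracy
$\delta l$ satisfies
\begin{equation}
W\,\sup_\lambda\big(\lambda\,\|K-K'\|^2\big)\ \ge\ \frac1{10}.
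\label{master}
\end{equation}

\subsection{The Lower Bounds}

Equation~(\ref{master}) calls for a large mass, and rule 1 caps the mass. The
table lists the upper bounds supplied by rule 1 and by Eqs.~(\ref{fresnel}) and
(\ref{deltaK}).

\begin{center}
\renewcommand{\arraystretch}{1.4}
\begin{tabular}{|l|c|c|}\hline
quantity & case (I) & cases (II) and (III)\\ \hline
$W$ & $\delta l/(2l_P^2)$ & $\delta l/l_P^2$\\
$\lambda\|K-K'\|^2$ for $\lambda\le\delta l$ &
$256\,\delta l^8/(\lambda^3l^4)$ & $16\,\delta l^4/(\lambda l^2)$\\
$\lambda\|K-K'\|^2$ for $\lambda\ge\delta l$ &
$2304\,\lambda^3\delta l^2/l^4$ & $36\,\lambda\,\delta l^2/l^2$\\ \hline
\end{tabular}
\end{center}

The short-wave entries are largest at $\lambda_1$ and the long-wave entries at
$\lambda_2$. Equation~(\ref{master}) therefore requires
\begin{align}
\delta l^9&\ge\frac{l^4l_P^2\lambda_1^3}{1280}
&&\text{or}&\delta l^3&\ge\frac{l^4l_P^2}{11520\,\lambda_2^3}
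&&\text{in case (I)},\label{altI}\\
\delta l^5&\ge\frac{l^2l_P^2\lambda_1}{160}
&&\text{or}&\delta l^3&\ge\frac{l^2l_P^2}{360\,\lambda_2}
&&\text{in cases (II) and (III)}.\label{altII}
\end{align}

It remains to treat the possibility that $f>1/30$ somewhere in the band. Since
$\lambda_2\le l/30$, this can happen only if $\delta l^2>\lambda_1l/30$, and then
$\delta l>\frac16(\lambda_1l)^{1/2}$. Now $(\lambda_1l)^{1/2}$ is at least as
large as both $(l^4l_P^2\lambda_1^3)^{1/9}$ and $(l^2l_P^2\lambda_1)^{1/5}$
precisely when
\begin{equation}
\lambda_1\ \ge\ \lambda_*\equiv l_P\,(l_P/l)^{1/3}.
\end{equation}
Rounding the constants in Eqs.~(\ref{altI}) and (\ref{altII}) downward, we have
proved our main result.

\vspace{0.3cm}

\noindent{\it Every experiment that obeys rules 1--4 with
$\lambda_1\ge\lambda_*$ and has accuracy $\delta l$ satisfies}
\begin{align}
\delta l&\ge\min\left\{\frac16\big(l^4l_P^2\lambda_1^3\big)^{1/9},\
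\frac1{23}\left(\frac{l^4l_P^2}{\lambda_2^3}\right)^{1/3}\right\}
&&\text{\it in case (I)},\label{mainI}\\
\delta l&\ge\min\left\{\frac16\big(l^2l_P^2\lambda_1\big)^{1/5},\
\frac18\left(\frac{l^2l_P^2}{\lambda_2}\right)^{1/3}\right\}
&&\text{\it in cases (II) and (III)}.\label{mainII}
\end{align}

Three choices of the band are of particular interest.

\paragraph{Photons below the Planck Energy}
Set $\lambda_1=l_P$. The first entry in each minimum is the smaller one provided
that
\begin{equation}
\lambda_2\le\tfrac14\,l^{8/9}l_P^{1/9}\quad\text{in case (I)},\qquad
\lambda_2\le\tfrac14\,l^{4/5}l_P^{1/5}\quad\text{in cases (II) and (III)}.
\label{longwave}
\end{equation}
Under these conditions we obtain Eqs.~(\ref{newI}) and (\ref{newII}). The
conditions admit wavelengths enormously longer than $\delta l$, so
interferometric methods are covered along with the timing of pulses.

\paragraph{Wavelengths Comparable to the Accuracy}
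The simplest timing experiment uses light with
$\lambda_1\sim\lambda_2\sim\delta l$. Both entries in each minimum then lead to
the same condition. It is $\delta l\gtrsim l^{2/3}l_P^{1/3}$ in case (I), and
$\delta l\gtrsim l^{1/2}l_P^{1/2}$ in cases (II) and (III).

\paragraph{The Cube-Root Law}
Let us allow all wavelengths up to $l/30$, and all photon energies up to the
total mass $W$. If $\delta l<(l\,l_P^2)^{1/3}$, then
$W\le\delta l/l_P^2<1/\lambda_*$, so we may take $\lambda_1=\lambda_*$ and
$\lambda_2=l/30$. In all three cases Eqs.~(\ref{mainI}) and (\ref{mainII})
become
\begin{equation}
\delta l\ge\tfrac16\,(l\,l_P^2)^{1/3}.
\end{equation}
This establishes Eq.~(\ref{old}) for every strategy allowed by the rules. It
also shows what is needed to come within a constant factor of the cube-root law.
Either single photons must carry a finite fraction of the largest mass that the
clock can have, or the wavelength must be comparable to the distance being
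measured.

\paragraph{Side Remarks}
[An estimate shows why little is lost by imposing Eq.~(\ref{longwave}). A dipole
moment $p$ confined to radius $R$ stores a field energy of order $p^2/R^3$, so
$p^2\lesssim WR^3$. By Larmor's formula it radiates at most a fraction
$R^3\tau/\lambda^4$ of $W$ in a time $\tau$. Wavelengths beyond
$(R^3\tau)^{1/4}$ therefore bring no further advantage. To profit from the
wavelengths excluded by Eq.~(\ref{longwave}), the experiment would have to last
for a time $\tau\gtrsim l^2/l_P$, whereas Wigner's lasts for $2l$.]

\paragraph{Further Remarks}
[{\it Size and Timing Error.} As in Ref.~\cite{ng}, $\delta l$ bounds both the
size of the clock and the error of the result. For short waves it is the size
that matters. If all wavelengths are below $R$, we may replace $\delta l$ by $R$
in $f$ and in the bound on $W$, and the derivation makes no use of the value of
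$l'-l$. A station much smaller than the first entry of Eq.~(\ref{mainI}) or
(\ref{mainII}) then cannot distinguish $l$ from any larger distance. It cannot
even tell whether there is anything at B. A station well above this size may
time the echo to much better than $R$.]

\subsection{The Exponents Are Attained}

We now construct experiments that reach the bounds. Fix $\lambda_1\ge l_P$ and a
number $0<\epsilon<1/2$, which can be as small as we please. Choose
\begin{equation}
R=\delta l=
\begin{cases}
C\,(l^4l_P^2\lambda_1^3)^{1/9}&\text{in case (I)},\\[2pt]
C\,(l^2l_P^2\lambda_1)^{1/5}&\text{in cases (II) and (III)},
\end{cases}
\label{choice}
\end{equation}
with a constant $C$ to be determined, and let $l\to\infty$. The true distance
$x$ may lie anywhere between $l$ and $2l$. We use the band
$\lambda_1\le\lambda\le2\lambda_1$ and take $J=\lfloor R/2\lambda_1\rfloor$
throughout it. Then $\lambda_1/R\to0$, and $f\to0$ like $l^{-1/9}$ or
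$l^{-1/5}$. Consequently $\mathcal E\to0$ in Eq.~(\ref{friis}), and
$\|T-K\|/\|K\|\to0$, uniformly in $x$ and $\omega$.

Station A emits with a unit pattern $u$ in the range of $P_{\hat e}$. Photons
are counted in a unit pattern $v$, chosen as follows.
\begin{itemize}
\item In case (III) they are counted at B, against a synchronized clock, with
$v=u$.
\item In case (II) they are counted at A, with $v=\Pi u$, which lies in the
range of $P_{-\hat e}$.
\item In case (I) they are counted at A, with any $v$ in the range of
$P_{-\hat e}$. We take $S$ to be a fixed unitary with $Su=e^{i\theta}v$. The
phase is chosen so that $\sigma\equiv\langle v,(S-1)u\rangle
=e^{i\theta}-\langle v,u\rangle$ has modulus at least 1.
\end{itemize}
By Eq.~(\ref{friis}), the transmission amplitudes in cases (I), (II) and (III)
are respectively
\begin{equation}
\sigma\left(\frac{D}{2i\omega x}\right)^2e^{2i\omega x},\qquad
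\frac{D}{4i\omega x}\,e^{2i\omega x},\qquad
\frac{D}{2i\omega x}\,e^{i\omega x},
\label{amplitudes}
\end{equation}
each multiplied by $1+o(1)$.

Let A emit $N=\lfloor\epsilon R\lambda_1/l_P^2\rfloor$ photons in the same wave
packet, whose spectrum is a fixed smooth function of $\omega\lambda_1$ supported
in the band. Their energy is at most $\epsilon R/G$, so rule 1 can be met. The
photons are counted independently, each with some probability $p$. By
Eq.~(\ref{amplitudes}), $p$ is at least a constant times $(R^2/\lambda_1l)^4$ in
case (I), and a constant times $(R^2/\lambda_1l)^2$ otherwise. Thus $Np$ is at
least a constant times $\epsilon C^9$ or $\epsilon C^5$. We fix $C$ so that
$Np\ge2$. At least one photon is then counted with probability
$1-(1-p)^N\ge1-e^{-2}>0.86$.

Up to an error of vanishing norm, the normalized wave packet of a received
photon is a pulse of width of order $\lambda_1$. It is delayed by $2x$ in cases
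(I) and (II) and by $x$ in case (III). Since $\lambda_1/R\to0$, the arrival time
of a randomly chosen count gives $x$ to within $R$ with probability tending to
one. The overall probability of success exceeds $3/4$ for large $l$.

We conclude that {\it the first entries of Eqs.~(\ref{mainI}) and (\ref{mainII})
are attained up to a constant factor. In particular, within rules 1--4, the
exponents $4/9$ and $2/5$ are optimal.}

\paragraph{Further Remarks}
[{\it Recoil.} The rules allow the stations any operation, without regard to
recoil. This can only strengthen the lower bounds, but one may wonder whether
the construction survives it. We offer an estimate. Let the station emit two
equal pulses in opposite directions, with smoothly tapered patterns and a
duration of order $R$. The mean recoil vanishes, and each photon contributes a
momentum spread of order $1/R$. A station of mass $M\sim R/l_P^2$ then drifts by
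about $l\sqrt N/(RM)\sim l\,l_P\lambda_1^{1/2}R^{-3/2}$ during the measurement.
This is less than $R$ when $R^5\gtrsim l^2l_P^2\lambda_1$, which both choices in
Eq.~(\ref{choice}) satisfy. Wigner's spreading, $(l/M)^{1/2}$, is smaller
still.]

\subsection{Results for Arbitrary Dimensions}

In $n\ge3$ space dimensions, Ref.~\cite{ng} finds $\delta l\gtrsim(Gl)^{1/n}$.
The argument of subsection 3.1 does not depend on the dimension. We have not
repeated the error analysis of subsection 2.3 for general $n$, so what follows
is an estimate. The transmitted fraction for short waves is
$(R^2/\lambda l)^{n-1}$, and the mass is at most of order $R^{n-2}/G$. The
counting of subsection 2.1 then gives
\begin{equation}
\delta l^{\,5n-6}\gtrsim G\,\lambda_1^{2n-3}\,l^{2n-2}\quad\text{in case (I)},
\qquad
\delta l^{\,3n-4}\gtrsim G\,\lambda_1^{n-2}\,l^{n-1}\quad\text{otherwise}.
\end{equation}
Both exponents of $l$ exceed $1/n$. As $n$ grows they tend to $2/5$ and $1/3$,
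while $1/n$ tends to zero. We now return to three dimensions.

\section{Quantum Foam and Phenomenology}

\subsection{Other Proposed Limits}

Powers of $l$ larger than $1/3$ have appeared before, under different
assumptions or for different tasks. Amelino-Camelia~\cite{ac} obtained
$\delta l\gtrsim l_P(l/R)^{1/2}$ for a device of size $R$. This becomes a
square-root law if one postulates $R\sim l_P$. If $R$ may be as large as
$\delta l$, as it may here, it gives the cube-root law again. Other limits apply
to a network of clocks that maps out a whole volume~\cite{network,steinbring}.
They rest on the total mass of the network and do not constrain a single pair of
points.

The closest earlier idea known to us is Hogan's~\cite{hogan}. He used the
diffraction of waves of Planck frequency to motivate a transverse indeterminacy
$(l\,l_P)^{1/2}$ of spacetime itself. In our setting that length is the size at
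which a receiver catches a finite fraction of the beam. Subsection 3.3 shows
that it is not the limit for measuring a distance, since one photon out of a
very large number is enough. The exponents $4/9$ and $2/5$ result from combining
diffraction with the gravitational limit on that number.

Adler and collaborators, and Baez and Olson~\cite{baez}, pointed out that
Eq.~(\ref{old}) can be evaded by attaching the clock to a large body. Such an
apparatus violates rule 1 and is not subject to our bounds either. The same is
true of a large focusing mirror, or of relays placed along the path. What we
have determined is the limit for compact apparatus separated by empty space.

\subsection{Holography and Observations}

The table compares the three scales, with numerical prefactors omitted.

\begin{center}
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|c|c|c|c|}\hline
$l$ & $l^{1/3}l_P^{2/3}$ & $l^{2/5}l_P^{3/5}$ & $l^{4/9}l_P^{5/9}$\\ \hline
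$1$ km & $6\times10^{-23}$ m & $2\times10^{-20}$ m & $1\times10^{-18}$ m\\
$10^{26}$ m & $3\times10^{-15}$ m & $3\times10^{-11}$ m & $2\times10^{-8}$ m\\
\hline
\end{tabular}
\end{center}

In Ref.~\cite{ng} a region of size $l$ is divided into $(l/\delta l)^3$ cells,
and the cube-root law makes this number equal to the holographic value
$(l/l_P)^2$. The same counting with Eq.~(\ref{newI}) or Eq.~(\ref{newII}) gives
only $(l/l_P)^{5/3}$ or $(l/l_P)^{9/5}$. With photons below the Planck energy,
the gedanken experiment respects the holographic bound but does not saturate it.

It would be a mistake to turn the new bounds into predictions of noise in
interferometers or of blurring in telescopes. We derived them for light
propagating in a metric that does not fluctuate at all. They therefore show by
example that a limit on distance measurements, depending only on $l$ and $l_P$
and growing with $l$, need not signal any fluctuation of spacetime. There is no
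conflict with the gamma-ray constraints on accumulating metric
fluctuations~\cite{perlman}. Nor is there a conflict with calculations in
linearized quantum gravity, which give a vacuum length noise of order
$l_P$~\cite{vacuum}. Real instruments have apertures vastly larger than their
length resolution, and so lie outside rule 1.

\section{Summary and Conclusions}

Our findings are the following.
\begin{itemize}
\item In three dimensions the clock-and-mirror experiment is limited by
diffraction and by the energy that a small clock can hold. For photons below the
Planck energy this limit is reached before the one set by the spreading of the
clock's wave packet.

\item For such photons, and wavelengths obeying Eq.~(\ref{longwave}), the
cube-root law is strengthened to $\delta l\ge\frac16l^{4/9}l_P^{5/9}$ for a
small mirror. It is strengthened to $\delta l\ge\frac16l^{2/5}l_P^{3/5}$ for an
unlimited plane mirror or a second station.

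\item Squeezing, entanglement, quantum memory and feedback do not change these
exponents. Ordinary photon counting attains them.

\item The cube-root law holds for all strategies when the restrictions on
wavelength are relaxed. It can be approached only with photons far above the
Planck energy or with wavelengths comparable to the distance.

\item The bounds are limits on compact measuring devices. They do not require
spacetime to be foamy.
\end{itemize}

These statements have been proved for free propagation in flat space, with a
sharp multipole cutoff. The gravitational field of the stations, the tails
beyond the cutoff and the recoil in the optimal experiment have only been
estimated. The natural next step is to include them in the proof, by treating
the two stations as sources in a curved spacetime.

\end{document}
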